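\documentclass{article}

\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\p}[1]{\mathbb{P}^{#1}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Singularities of moduli spaces of framed instanton bundles
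on $\C\p n$ and of complex instantons on $\hh\p q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every singularity of finite type over $\Z$ occurs, with
its scheme structure, on a moduli space of framed instanton bundles on
$\p n$, for any fixed $n\ge4$ and any fixed even rank $r\ge 2n-2$.
For $n=2q+1$ and $r\ge22q$, the complex bundles can be chosen trivial on
every twistor line. Hence the moduli spaces of autodual
$GL(r,\C)$-connections on $\hh\p q$, $q\ge2$, satisfy Murphy's law.
\end{abstract}

\tableofcontents

\section{Introduction}

A moduli problem is said to satisfy {\bf Murphy's law} if every
singularity defined by equations with integer coefficients occurs on
it, up to a smooth factor. The notion is due to Vakil \cite{Va}, who
proved the law for surfaces of general type, for Hilbert schemes of
smooth curves, and for stable sheaves.

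Moduli spaces of quaternionic origin usually behave much better.
Irreducible instantons on $S^4=\hh\p1$ with compact gauge group are
unobstructed \cite{AHS}. On a compact hyperk\"ahler manifold of any
dimension, the deformation space of a stable hyperholomorphic bundle
is defined by quadratic equations \cite{Ve}.

Jardim and Verbitsky \cite{JV1} proposed to carry this geometry over to
the complexified problem. They consider the moduli space $\calm_d(r,c)$
of framed instanton bundles of rank $r$ and charge $c$ on $\p{d+2}$,
described by the {\bf $d$-dimensional ADHM equation}
\[
[A,B]+IJ=0
\]
for matrices of linear forms in $d+1$ variables. For $d=2q-1$, an open
subset $\caln_q(r,c)\subset\calm_d(r,c)$ parametrizes framed
{\bf autodual NHYM-bundles} on $\hh\p q$, that is, smooth solutions of
the instanton equation with gauge group $GL(r,\C)$. The space
$\calm_0(r,c)$ is a smooth hyperk\"ahler manifold. The application they
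have in view is the smoothness and irreducibility problem for $d=1$.

We ask what the local structure of these spaces is in general. For $d=1$,
smoothness is the subject of \cite{JV2}, and irreducibility in rank two
is the subject of \cite{T}; we use neither paper. Rao \cite{R} proved
that rank two instanton bundles on $\p3$ are unobstructed in
characteristic two. Hauzer and Langer \cite{HL} showed that the moduli
space of framed instanton \emph{sheaves} on $\p3$ need not be both smooth
and irreducible. In higher dimension, singular points of moduli spaces
of instanton bundles were found by Ancona and Ottaviani \cite{AO} and by
Mir\'o-Roig and Orus-Lacort \cite{MO}; see also \cite{CHMS}. These works
do not determine which singularities occur.

We show that, as soon as $d\ge2$, all of them do. More precisely, fix
$d\ge2$ and an even rank $r\ge2d+2$. Then the spaces $\calm_d(r,c)$
satisfy Murphy's law over $\Z$, nilpotents included
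(Theorem \ref{main}). Likewise, fix $q\ge2$ and an even rank $r\ge22q$.
Then the spaces $\caln_q(r,c)$ contain every complex singularity defined
over $\Q$ (Theorem \ref{nhym}). Thus a single gauge-theoretic equation,
with a fixed group and on a fixed symmetric space, exhibits all these
singularities as the charge varies. The case $d=1$ and the case of
unitary connections are not reached by our method; see
Subsection \ref{limits}.

The construction extends the {\bf 't Hooft ansatz}, which in higher
dimension produces an instanton from a collection of linear subspaces of
codimension two (\cite{CGK}, \cite{Ot}). We add to the collection a
sheaf of codimension two with a linear resolution. In $\p n$ with
$n\ge4$, any two of the subspaces meet, and each intersection gives an
equation on the deformations of the bundle. Our main point is that
these equations force every deformation, over an arbitrary Artin ring,
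to be of the same form. The bundle therefore inherits the singularity
of the added sheaf.

For this sheaf we take an Ulrich sheaf, in the sense of Eisenbud and
Schreyer \cite{ES}, on a scroll over a curve. The curve is an ample
divisor on one of Vakil's surfaces; this passage from surfaces to curves
follows \cite{FP} and \cite{Va}. Finally, to obtain a connection on the
whole of $\hh\p q$, we add the conjugate sheaf and give the linear
subspaces purely imaginary weights.

\section{Linear complexes on projective spaces}

\subsection{Blocks and their truncations}

Let $\Bbbk$ be an algebraically closed field. Deformations are taken
over local Artin algebras with residue field $\Bbbk$. These are
$\Bbbk$-algebras in characteristic zero, and algebras over the Witt ring
of $\Bbbk$ otherwise. Two deformation functors are {\bf equivalent},
written $\sim$, if they are joined by a chain of formally smooth
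morphisms. Their hulls then become isomorphic after adjoining power
series variables. We use the standard criterion that a morphism is
formally smooth if it is surjective on tangent spaces and injective on
obstruction spaces.

\begin{definition}
A collection of moduli spaces satisfies {\bf Murphy's law} if, for
every $\Bbbk$, every scheme $Z$ of finite type over $\Z$ and every
$z\in Z(\Bbbk)$, one of the spaces has a $\Bbbk$-point whose deformation
functor is equivalent to that of $(Z,z)$.
\end{definition}

Throughout, $n\ge4$, $\p n$ is the space of lines in a vector space $V$,
and $R=\bigoplus R_j$ is its homogeneous coordinate ring.
A {\bf linear complex} is a complex
\[
K:\quad H\otimes\calo(-1)\stackrel{\alpha}{\longrightarrow}
W\otimes\calo\stackrel{\beta}{\longrightarrow}H'\otimes\calo(1)
\]
in degrees $-1,0,1$. The pairs $(\alpha,\beta)$ with $\beta\alpha=0$ form
an affine scheme $\calc(H,W,H')$ defined over $\Z$. We write $\Def(K)$
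for the deformation functor of the point $K$ of this scheme. Put
\[
M=\coker\big(W\otimes R(-1)\to H'\otimes R\big),\qquad
M^\vee=\coker\big(W^*\otimes R(-1)\to H^*\otimes R\big).
\]
Both graded modules are generated in degree zero.

The sheaves $\calo(j)$ with $|j|\le2$ have no higher cohomology. Hence,
for two linear complexes $K_a,K_b$, the groups $\Ext^i(K_a,K_b)$ are
computed by the complex of global homomorphisms. In particular,
\begin{equation}\label{ext2}
\Ext^2(K_a,K_b)=(M_a^\vee\otimes_R M_b)_2 .
\end{equation}
Given a deformation of $K$ and a small extension of its base, lift
$\alpha$ and $\beta$ arbitrarily. The class of $\beta\alpha$ in
$(M^\vee\otimes_R M)_2$ is the obstruction to lifting the deformation.

If a line $\ell$ is spanned by $v,w\in V$, then the cohomology of
$K|_\ell(-1)$ in degrees $0$ and $1$ is the kernel and the cokernel of
\begin{equation}\label{delta}
\Delta(v,w)=\beta(w)\alpha(v):H\longrightarrow H' .
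\end{equation}
Suppose that $\alpha$ is injective and $\beta$ is surjective at every
point, and that $\dim H=\dim H'=c$. Then the cohomology of $K$ is an
{\bf instanton bundle} of charge $c$. It is trivial on $\ell$ exactly
when \eqref{delta} is invertible.

\begin{definition}
A {\bf block} is a linear complex which is a resolution of
$\coker\beta=\pi_*\call$. Here $\pi:X\to\p n$ is a finite morphism from
a smooth connected variety of dimension $n-2$, and $\call$ is a line
bundle on $X$.

A finite collection of blocks is {\bf sparse} if, for all $j\ge1$, the
points of $\p n$ over which the fibre of $\coprod X_a\to\p n$ has length
at least $j$ form a set of codimension at least $2j$.
\end{definition}

\begin{remark}\label{blocks}
The Koszul complex of a linear subspace of codimension two is a block.
Any block has $\dim H=\dim H'=\frac12\dim W$, since $\pi_*\call$ has
rank zero and first Chern class zero. By duality for finite morphisms,
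the dual of a block is a block with the same $\pi$. Since line bundles
on $\p n$ have no $H^1$ or $H^2$, each of $M_2$ and $M_2^\vee$ is the
space of sections of a line bundle on $X$.
\end{remark}

\begin{definition}
Let $u_1,\dots,u_k\in H^*$ and $u'_1,\dots,u'_k\in H'$ be two linearly
independent families. The {\bf truncation} $K_{u,u'}$ of $K$ is the
induced complex
\[
\Big(\bigcap_s\ker u_s\Big)\otimes\calo(-1)\longrightarrow
W\otimes\calo\longrightarrow
\big(H'/\langle u'_1,\dots,u'_k\rangle\big)\otimes\calo(1).
\]
\end{definition}

\begin{proposition}\label{transfer}
Let $K_1,\dots,K_p$ be a sparse collection of blocks, let $k\ge n-1$,
and let $N=2km$ with $m$ sufficiently large. Let $K$ be the direct sum of
$K_1,\dots,K_p$ and the Koszul complexes of $N$ general linear subspaces
$\Lambda_i$ of codimension two. Then, for general $(u,u')$, the
truncation $K_{u,u'}$ defines an instanton bundle of rank $2k$ which is
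trivial on some line, and
\[
\Def(K_{u,u'})\sim\Def(K_1)\times\dots\times\Def(K_p).
\]
\end{proposition}

\begin{proof}
We index all $p+N$ summands of $K$ by letters $a,b$. Since the
$\Lambda_i$ are general, these summands form a sparse collection.

The truncated $\beta$ is surjective exactly when the sections $u'_t$
generate the sheaf $(\coker\beta)(-1)$. This sheaf is generated by $H'$,
and its fibre has dimension $j\ge1$ on a set of dimension at most $n-2j$.
At one point of this set, the tuples $u'$ which fail to generate the
fibre have codimension $k-j+1>n-2j$. So a general $u'$ generates every
fibre. The same argument for the dual complex shows that the truncated
$\alpha$ is everywhere injective. We obtain an instanton bundle of rank
$2k$.

On a line missing the supports of all the blocks, the map \eqref{delta}
of $K$ is invertible. It remains invertible after a general truncation,
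so the bundle is trivial on this line.

By Lemma \ref{split} below, $\Def(K)$ is equivalent to the product of
the deformation functors of the summands. The Koszul complexes are
unobstructed. It therefore suffices to show that the truncation morphism
\[
\Def(K)\longrightarrow\Def(K_{u,u'})
\]
is formally smooth.

Let $S'\to S$ be a small extension with kernel $\Bbbk\varepsilon$.
Suppose that we are given a deformation of $K$ over $S$, and a lifting
of its truncation to $S'$. Lift the remaining rows and columns
arbitrarily, obtaining matrices $\tilde\alpha,\tilde\beta$ over $S'$.
Their product vanishes modulo $\varepsilon$ and also after truncation.
Hence
\begin{equation}\label{defect}
\tilde\beta\tilde\alpha=
\varepsilon\Big(\sum_s u_s\otimes x^s+\sum_t y^t\otimes u'_t\Big),
\qquad x^s\in H'\otimes R_2,\quad y^t\in H^*\otimes R_2 .
\end{equation}
The expression in brackets represents the obstruction in
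$\bigoplus_{a,b}(M_a^\vee\otimes_R M_b)_2$. By Lemma \ref{split}, the
deformation over $S$ is isomorphic to a direct sum. So the components of
the obstruction with $a\ne b$ vanish.

For any quadrics $\theta^{st}$, the substitution
\[
x^s\mapsto x^s-\sum_t\theta^{st}u'_t,\qquad
y^t\mapsto y^t+\sum_s\theta^{st}u_s
\]
leaves \eqref{defect} unchanged. By Lemma \ref{exact} below, after such
a substitution every $x^s$ vanishes in $M_2$ and every $y^t$ vanishes in
$M_2^\vee$. That is, $x^s=\beta w^s$ and $y^t=z^t\alpha$ with
$w^s\in W\otimes R_1$ and $z^t\in W^*\otimes R_1$. The matrices
\[
\tilde\alpha-\varepsilon\sum_s u_s\otimes w^s,\qquad
\tilde\beta-\varepsilon\sum_t z^t\otimes u'_t
\]
have product zero. They have the prescribed truncation and the
prescribed reduction to $S$, so they give the required lifting.
\end{proof}

\begin{lemma}\label{split}
Let $K=\bigoplus K_a$ be the sum of a sparse collection of blocks. Then
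every deformation of $K$ is isomorphic to a direct sum of deformations of
the $K_a$, and $\Def(K)\sim\prod\Def(K_a)$.
\end{lemma}

\begin{proof}
The sheaves $Q_a$ resolved by the $K_a$ are Cohen--Macaulay of dimension
$n-2$. For $a\ne b$, their supports meet in dimension at most $n-4$.
Therefore $\mathcal{E}xt^i(Q_a,Q_b)=0$ for $i=0,1$, and
$\Ext^1(K_a,K_b)=0$.

Consider a direct sum deformation and any lifting of it across a small
extension. The off-diagonal entries of the lifting are $1$-cocycles.
They are therefore coboundaries, and are removed by a change of bases
which is the identity over the smaller ring. Thus the action map
\[
GL(H)\times GL(W)\times GL(H')\times\prod_a\calc(H_a,W_a,H_a')
\longrightarrow\calc(H,W,H')
\]
is formally smooth at our point. Both assertions follow.
\end{proof}

\begin{lemma}\label{exact}
In the situation of Proposition \ref{transfer}, the complex
\[
R_2^{\oplus k^2}\longrightarrow M_2^{\oplus k}\oplus(M_2^\vee)^{\oplus k}
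\longrightarrow\bigoplus_{a\ne b}(M_a^\vee\otimes_R M_b)_2
\]
is exact in the middle. Here the first map sends $(\theta^{st})$ to
$x^s=\sum_t\theta^{st}u'_t$, $y^t=-\sum_s\theta^{st}u_s$. The second
takes the off-diagonal part of
$\sum_s u_s\otimes x^s+\sum_t y^t\otimes u'_t$.
\end{lemma}

\begin{proof}
Exactness is an open condition on $(u,u')$, so one choice of $(u,u')$ is
enough. Divide the $N$ subspaces into groups
$\mathcal A_1,\dots,\mathcal A_k,\mathcal B_1,\dots,\mathcal B_k$ of size
$m$. For the block of $\Lambda_i$ we have $M_i=M_i^\vee=R/\mathfrak p_i$,
where $\mathfrak p_i$ is the ideal of $\Lambda_i$. Let $u_s$ have
component $1$ in the blocks of $\mathcal A_s$ and $0$ in all other
blocks. Define $u'_t$ in the same way from $\mathcal B_t$.

Let $(x,y)$ lie in the kernel of the second map. For
$i\in\mathcal A_s$ and $j\in\mathcal B_t$, the $(i,j)$ equation says that
\[
x_j^s+y_i^t=0\quad\text{on }\Lambda_i\cap\Lambda_j .
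\]
By Lemma \ref{glue} below, there is a quadric $\theta^{st}$ which
restricts to $x_j^s$ for all $j\in\mathcal B_t$, and to $-y_i^t$ for all
$i\in\mathcal A_s$. Subtract the image of $(\theta^{st})$. We may now
assume that each $x^s$ vanishes in the blocks of $\bigcup\mathcal B_t$,
and each $y^t$ vanishes in the blocks of $\bigcup\mathcal A_s$.

Let $b$ be a block outside $\bigcup\mathcal B_t$. For
$i\in\mathcal A_s\setminus\{b\}$, the $(i,b)$ equation says that
$x_b^s\in\mathfrak p_iM_b$. By Remark \ref{blocks}, $x_b^s$ is a section
of a line bundle on $X_b$, and it vanishes on each
$\pi_b^{-1}(\Lambda_i)$. A given nonzero section does not vanish on the
preimage of a general subspace of codimension two. So each of these
conditions lowers the dimension of the space of solutions, until it
reaches zero. For $m>\dim (M_b)_2$ we get $x_b^s=0$. These dimensions are
bounded independently of $m$. The same argument gives $y=0$.
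\end{proof}

\begin{lemma}\label{glue}
Let $\Lambda_1,\dots,\Lambda_m,\Lambda'_1,\dots,\Lambda'_m$ be general
subspaces of codimension two in $\p n$, with $n\ge4$ and $m$ sufficiently
large. Let $f_i$ and $g_j$ be quadratic forms on $\Lambda_i$ and
$\Lambda'_j$ such that $f_i=g_j$ on $\Lambda_i\cap\Lambda'_j$ for all
$i,j$. Then all the $f_i$ and $g_j$ are restrictions of one quadratic
form on $\p n$.
\end{lemma}

\begin{proof}
Among the configurations in which every $\Lambda_i\cap\Lambda'_j$ has
codimension four, the assertion is the exactness of a complex of vector
bundles at a point. It is therefore open, and we need only one example.

Use affine coordinates
$(\xi,\eta,\zeta)\in\Bbbk^2\times\Bbbk^2\times\Bbbk^{n-4}$, so that
quadratic forms become polynomials of degree at most two. Take
\[
\Lambda_i=\{\xi=h_i(\eta,\zeta)\},\qquad \Lambda'_j=\{\eta=\eta_j\},
\]
with affine maps $h_i$, subject to three conditions:
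\begin{description}
\item[(i)] $h_1,\dots,h_6$ are constants $\xi_1,\dots,\xi_6$ lying on no
conic;
\item[(ii)] the points $\eta_j$ lie on no plane curve of degree at most
four;
\item[(iii)] no nonzero form of degree at most four vanishes on the graphs
of the linear parts of all the $h_i$.
\end{description}
All three can be met when $m$ is large.

Let $\lambda_1,\dots,\lambda_6$ be the Lagrange polynomials of degree at
most two for the points $\xi_i$, and put
\[
F=\sum_{i=1}^6\lambda_i(\xi)f_i(\eta,\zeta).
\]
Then $\deg F\le4$, and interpolation in $\xi$ gives
$F(\xi,\eta_j,\zeta)=g_j(\xi,\zeta)$. For every $i$, the polynomial
$F(h_i(\eta,\zeta),\eta,\zeta)-f_i(\eta,\zeta)$ therefore vanishes
whenever $\eta$ is one of the $\eta_j$. By (ii) it is zero. So $F$
restricts to all the $f_i$ and $g_j$.

If $\deg F>2$, the leading form of $F$ vanishes on all the graphs in
(iii), which is impossible.
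\end{proof}

\subsection{An example: scrolls over a curve}\label{scrolls}

We now construct a block with a prescribed singularity. We start from the
following theorem.

\begin{theorem}[{\cite[Main Theorem 1.1 and \S4]{Va}}]\label{vakil}
Let $Z$ be a scheme of finite type over $\Z$ and $z\in Z(\Bbbk)$. There
is a smooth connected projective surface $Y$ over $\Bbbk$, with
$\omega_Y$ very ample and $H^1(\calo_Y)=0$, such that
$\Def(Y)\sim(Z,z)$.
\end{theorem}

Fix such a surface. Let $P$ be a power of $\omega_Y$ with $H^1(P)=0$,
whose sections separate all subschemes of length at most $2n$. Let
\[
\psi:V\otimes\calo_Y\longrightarrow P^{\oplus3}
\]
be a general homomorphism. At a given point, failure of surjectivity
has codimension $n-1>2$. So $\psi$ is surjective, and it defines a
morphism $\varphi$ from $Y$ to the Grassmannian $\Gr$ of
three-dimensional quotients of $V$. Killing a given tangent direction
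imposes $3(n-2)>3$ conditions. So $\varphi$ is an immersion, and its
normal sheaf $N_\varphi$ is locally free.

Choose a smooth connected curve $\Gamma\subset Y$ in a sufficiently high
pluricanonical system, so that
\begin{equation}\label{vanishing}
H^1(\calo_Y(\Gamma))=0,\qquad H^1(N_\varphi(-\Gamma))=0 .
\end{equation}
These conditions are open in $\psi$. We may therefore assume that $\psi$
is general with respect to $\Gamma$ as well. The scroll
\[
X=\{(\gamma,[v])\in\Gamma\times\p n:\ \psi(v)(\gamma)=0\}
\]
is a $\p{n-3}$-bundle $\rho:X\to\Gamma$. Denote its second projection by
$\pi$.

\begin{proposition}\label{scroll}
There is a block $K_1$ with associated morphism $\pi:X\to\p n$ such that:
\begin{description}
\item[(i)] the collection consisting of $K_1$ alone is sparse;
\item[(ii)] $\Def(K_1)\sim(Z,z)$;
\item[(iii)] on every line of $\p n$, the map \eqref{delta} of $K_1$ has
corank at most $2n-2$.
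\end{description}
\end{proposition}

\begin{proof}
The fibre $\pi^{-1}([v])$ is the zero scheme of $\psi(v)$ on $\Gamma$.
Subschemes of $\Gamma$ of length $j\le2n$ depend on $j$ parameters, and
each imposes $3j$ independent conditions on $\psi(v)$. So, for general
$\psi$, the fibre has length at least $j$ only in codimension at least
$2j$. In particular no fibre has length greater than $n/2$, and $\pi$ is
finite.

Put $F=(P^{-1}|_\Gamma)^{\oplus3}$. The sheaf $\calo_X$ has a Koszul
resolution on $\Gamma\times\p n$ with terms
$\wedge^iF\boxtimes\calo(-i)$. Choose a line bundle $L$ on $\Gamma$ with
$H^0(L)=H^1(L)=0$, and put $\call=(L\boxtimes\calo(2))|_X$. We have
$H^0(\wedge^iF\otimes L)=0$ for all $i$. Pushing forward the twisted
Koszul complex therefore gives a resolution of $Q=\pi_*\call$:
\[
H^1(\wedge^3F\otimes L)\otimes\calo(-1)\longrightarrow
H^1(\wedge^2F\otimes L)\otimes\calo\longrightarrow
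H^1(F\otimes L)\otimes\calo(1).
\]
This is $K_1$, and (i) is proved.

A deformation of $K_1$ resolves a flat deformation of $Q$. The morphism
$\Def(K_1)\to\Def(Q)$ is formally smooth, because
$\Ext^i(K_1,K_1)=\Ext^i(Q,Q)$. Now (ii) follows from
Lemmas \ref{sheafcurve} and \ref{curvesurface} below.

For (iii), let $\ell$ be a line, and let $T_\ell$ be the cokernel of the
map
\[
F\longrightarrow H^0(\calo_\ell(1))\otimes\calo_\Gamma
\]
induced by $\psi$. Quotients of $\calo_\Gamma^{\oplus2}$ of length
$j\le2n$ depend on $2j$ parameters. Requiring $F$ to map to zero in a
given quotient imposes $3j$ independent conditions on $\psi$. Lines
depend on $2n-2$ parameters. Hence, for general $\psi$, no $T_\ell$ has a
quotient of length $2n-1$. So every $T_\ell$ is torsion, of length at
most $2n-2$.

Restrict the Koszul complex to $\Gamma\times\ell$, twist it by
$L\boxtimes\calo(1)$, and push it forward to $\Gamma$. The resulting
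complex is acyclic outside the support of $T_\ell$, and its cohomology
in degree zero is $T_\ell\otimes L$. Its hypercohomology in degree zero
is therefore $H^0(T_\ell\otimes L)$. Pushing forward to $\ell$ instead
identifies the same group with the cohomology of $K_1|_\ell(-1)$ in
degree one, which is the cokernel of \eqref{delta}.
\end{proof}

In the next two lemmas, the source of a morphism is allowed to deform,
while its target is fixed.

\begin{lemma}\label{sheafcurve}
$\Def(Q)\sim\Def(\Gamma,\varphi|_\Gamma)$.
\end{lemma}

\begin{proof}
Fibres of $\pi$ of length at least three occur in codimension at least
six in $\p n$. Nonreduced fibres occur in codimension at least five.
Suppose that the fibre over $[v]$ consists of two reduced points
$\gamma_1,\gamma_2$. The two branches are transversal if the map
\[
V/\langle v\rangle\longrightarrow
\bigoplus_{i=1,2}P^{\oplus3}_{\gamma_i}\big/
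\operatorname{im}\big(d(\psi(v)|_\Gamma)_{\gamma_i}\big)
\]
is surjective. The target has dimension $4\le n$, and for fixed
$\psi(v)$ this linear map can be prescribed arbitrarily. So failure of
transversality also occurs in codimension at least five.

Remove the closures of these three loci from $\p n$. Call the
remaining open set $U$, and put $X^\circ=\pi^{-1}(U)$. Then
$X\setminus X^\circ$ has codimension at least three in $X$.

Near a point of its support in $U$, the sheaf $Q$ is \'etale locally
$\calo/(x_1,x_2)$ or $\calo/(x_1,x_2)\oplus\calo/(x_3,x_4)$, in suitable
coordinates. There are no homomorphisms or extensions between the two
summands. So any deformation $\tilde Q$ of $Q|_U$ is locally a sum of
cyclic modules defined by deformed equations. Thus
$\operatorname{Spec}\mathcal{E}nd(\tilde Q)$ is a deformation of
$X^\circ\to U$, on which $\tilde Q$ is a line bundle. This construction is
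inverse to the direct image, and gives
\[
\Def(Q|_U)\cong\Def(X^\circ,\pi,\call).
\]

The sheaf $Q$ has depth at least three along $\p n\setminus U$. Hence
$\Ext^i(Q,Q)\to\Ext^i_U(Q,Q)$ is bijective for $i=1$ and injective for
$i=2$. So $\Def(Q)\to\Def(Q|_U)$ is formally smooth.

Tangent vectors and obstructions for $(X,\pi,\call)$ lie in the first
and second hypercohomology of the complex of vector bundles
$[\operatorname{At}(\call)\to\pi^*T_{\p n}]$, placed in degrees $0,1$.
Here $\operatorname{At}$ is the Atiyah algebra. The same depth argument
shows that $\Def(X,\pi,\call)\to\Def(X^\circ,\pi,\call)$ is formally
smooth. Since $H^2(\calo_X)=0$, so is
$\Def(X,\pi,\call)\to\Def(X,\pi)$.

Finally, $\pi^*T_{\p n}/T_{X/\Gamma}=\rho^*P^{\oplus3}\otimes\pi^*\calo(1)$.
Therefore
\[
R\rho_*[T_X\to\pi^*T_{\p n}]\simeq[T_\Gamma\to\varphi^*T_{\Gr}|_\Gamma].
\]
It follows that the morphism
$\Def(\Gamma,\varphi|_\Gamma)\to\Def(X,\pi)$, which sends a map to its
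scroll, is formally smooth.
\end{proof}

\begin{lemma}\label{curvesurface}
$\Def(\Gamma,\varphi|_\Gamma)\sim\Def(Y)$.
\end{lemma}

\begin{proof}
We show that $\Def(Y,\Gamma,\varphi)$ is formally smooth over both
functors.

Since $H^1(\calo_Y)=0$, each of the bundles $P^{\oplus3}$ and
$\calo_Y(\Gamma)$ has only one extension to a given deformation of $Y$,
up to isomorphism. It is the one formed from powers of the relative
canonical bundle, so it extends further whenever the surface does. The
sections defining $\varphi$ and $\Gamma$ extend too, because
$H^1(P)=H^1(\calo_Y(\Gamma))=0$. This proves smoothness over $\Def(Y)$.

The restriction map
\[
[T_Y(-\log\Gamma)\to\varphi^*T_{\Gr}]\longrightarrow
[T_\Gamma\to\varphi^*T_{\Gr}|_\Gamma]
\]
is surjective, and its kernel is quasi-isomorphic to
$N_\varphi(-\Gamma)[-1]$. By \eqref{vanishing}, it is surjective on the
first hypercohomology and injective on the second. This proves smoothness
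over $\Def(\Gamma,\varphi|_\Gamma)$.
\end{proof}

\section{Instantons with prescribed singularities}

\subsection{The $d$-dimensional ADHM equation}

Let $A,B,I,J$ be matrices of linear forms in $z_0,\dots,z_d$, of sizes
$c\times c$, $c\times c$, $c\times r$ and $r\times c$. On $\p{d+2}$, with
two further coordinates $x,y$, put
\begin{equation}\label{adhm}
\alpha=\begin{pmatrix}x+A\\ y+B\\ J\end{pmatrix},\qquad
\beta=\begin{pmatrix}-y-B& x+A& I\end{pmatrix}.
\end{equation}
Then $\beta\alpha=[A,B]+IJ$. A solution of $[A,B]+IJ=0$ is
{\bf globally regular} when $\alpha$ is injective and $\beta$ is
surjective at every point. The group $GL(c)$ acts freely on the scheme
of globally regular solutions. The quotient $\calm_d(r,c)$ parametrizes
instanton bundles framed at the line $\ell=\{z_0=\dots=z_d=0\}$; see
\cite{D}, \cite{J} and \cite[\S3.2]{JV1}. We regard it as an algebraic
space over $\Z$.

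\begin{remark}\label{slice}
Let $K$ be a linear complex defining an instanton bundle which is trivial
on $\ell$. Then $\Def(K)$ is equivalent to the deformation functor of a
corresponding point of $\calm_d(r,c)$.

Indeed, let $\alpha_x,\alpha_y,\beta_x,\beta_y$ be the coefficients of $x$
and $y$. The isomorphism $\beta_x\alpha_y$ identifies $H'$ with $H$, and
\[
W=\alpha_xH\oplus\alpha_yH\oplus(\ker\beta_x\cap\ker\beta_y).
\]
A basis of the last summand puts $K$ in the form \eqref{adhm}. This works
over any base ring. So the product of the scheme of globally regular
solutions with $GL(W)\times GL(H')$ is a principal $GL(r)$-bundle over an
open neighbourhood of $K$ in $\calc(H,W,H')$.
\end{remark}

\begin{theorem}\label{main}
Fix $d\ge2$ and an even integer $r\ge2d+2$. Then the moduli spaces
$\calm_d(r,c)$, $c\ge1$, satisfy Murphy's law.
\end{theorem}

\begin{proof}
Put $n=d+2$ and $k=r/2\ge n-1$. Given $(Z,z)$, apply
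Proposition \ref{transfer} to the block $K_1$ of
Proposition \ref{scroll}. We obtain an instanton bundle of rank $r$,
trivial on some line, with $\Def(K_{u,u'})\sim(Z,z)$. Move this line to
$\ell$ and apply Remark \ref{slice}.
\end{proof}

Taking $Z=\operatorname{Spec}\Z/p^e$ gives the following consequence.
It should be compared with Rao's theorem \cite{R}, which implies that
rank two instanton bundles on $\p3$ always lift from characteristic two
to the Witt ring.

\begin{corollary}
For every prime $p$ and every $e\ge1$, there is an instanton bundle of
rank six on $\p4$ over $\overline{\mathbb F}_p$ which lifts to the Witt
vectors of length $e$, but not to those of length $e+1$.
\end{corollary}

\subsection{Autodual NHYM-bundles on quaternionic projective spaces}

From now on $\Bbbk=\C$ and $n=2q+1$, with $q\ge2$. Let $\sigma:V\to V$ be
an antilinear map with $\sigma^2=-1$. The fibres of the twistor projection
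$\C\p{2q+1}\to\hh\p q$ are the {\bf horizontal lines}, spanned by pairs
$v,\sigma v$.

The twistor transform identifies autodual NHYM-bundles on $\hh\p q$
with holomorphic bundles on $\C\p{2q+1}$ which are trivial on all
horizontal lines; see \cite[Theorem 5.12]{KV} and \cite[\S3.1]{JV1}.
Choose the framing line to be horizontal.

\begin{definition}
We denote by $\caln_q(r,c)\subset\calm_{2q-1}(r,c)$ the set of framed
instanton bundles which are trivial on every horizontal line.
\end{definition}

Since $\hh\p q$ is compact, this set is open in the classical topology.
We give it the induced structure of a complex space. Small deformations
of an instanton bundle are instanton bundles, so it is also open in the
moduli space of all framed autodual NHYM-bundles.

\begin{theorem}\label{nhym}
Fix $q\ge2$ and an even integer $r\ge22q$. Let $Z_0$ be a scheme of finite
type over $\Q$, and let $z\in Z_0(\C)$. Then there are a charge $c$, a
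point $E\in\caln_q(r,c)$, integers $e,e'\ge0$, and an isomorphism of
germs of complex spaces
\[
(\caln_q(r,c),E)\times(\C^e,0)\cong(Z_0,z)\times(\C^{e'},0).
\]
\end{theorem}

\begin{proof}
We may assume that $Z_0$ is affine. Let $Z$ be the affine cone over the
disjoint union of a projective closure of $Z_0$ and a reduced rational
point. Every neighbourhood of the vertex $0\in Z(\C)$ contains smooth
points of $Z$. It also contains points at which $Z$ has the germ
$(Z_0,z)\times(\C,0)$. Hence every neighbourhood of $(0,0)$ in $Z\times Z$
contains the required singularity.

It is therefore enough to find a point of $\caln_q(r,c)$ equivalent to
$(Z\times Z,(0,0))$. Indeed, by Artin's theorem \cite{Ar}, analytic germs
with isomorphic completions are isomorphic, and we can then move to a
nearby point.

\smallskip
\emph{The blocks.} Let $K_1=(\alpha_1,\beta_1)$ be the block given by
Proposition \ref{scroll} for $(Z,0)$. Choose Hermitian metrics on
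$H_1,W_1,H_1'$, and denote adjoints by a star. Define a linear complex
$K_2$ on the spaces $(H_1',W_1,H_1)$ by
\[
\alpha_2(v)=\beta_1(\sigma v)^*,\qquad \beta_2(v)=-\alpha_1(\sigma v)^* .
\]
This is the conjugate by $\sigma$ of the dual of $K_1$. So it is a block,
sparse on its own. Since $Z$ is defined over $\Q$, we have
$\Def(K_2)\sim(Z,0)$.

Translating $K_1$ by $g\in GL(V)$ translates $K_2$ by
$\sigma g\sigma^{-1}$. The pairs $(g,\sigma g\sigma^{-1})$ are Zariski
dense in $GL(V)\times GL(V)$, and general translates of subvarieties of
$\p n$ meet properly. We may therefore assume that the collection
$\{K_1,K_2\}$ is sparse.

Apply Proposition \ref{transfer} to this collection, with $k=r/2\ge11q$.
The $\sigma$-invariant subspaces of codimension two are Zariski dense in
the Grassmannian, so we may take all the $\Lambda_i$ invariant. Then
$\Lambda_i$ is cut out by two linear forms $l_i$ and $l_i'$, where
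$l_i'(v)=\overline{l_i(\sigma v)}$. We normalize its Koszul complex as
\[
\begin{pmatrix}l_i\\ l_i'\end{pmatrix},\qquad
\sqrt{-1}\,\begin{pmatrix}-l_i'& l_i\end{pmatrix}.
\]

Let $K$ be the direct sum of all the blocks. Exchanging the first two
summands of $H'$ identifies both $H$ and $H'$ with the Hermitian space
$H_1\oplus H_1'\oplus\C^N$. Write $\Delta_1=\beta_1(\sigma v)\alpha_1(v)$.
Using $\sigma^2=-1$, we find that the map \eqref{delta} of $K$ on the
horizontal line through $v$ is
\begin{equation}\label{matrix}
\Delta_v=\begin{pmatrix}0&\Delta_1^*&0\\ \Delta_1&0&0\\
0&0&\sqrt{-1}\,D_v\end{pmatrix},\qquad
D_v=\operatorname{diag}\big(|l_i(v)|^2+|l_i'(v)|^2\big).
\end{equation}

\smallskip
\emph{The truncation.} By Proposition \ref{scroll}(iii), both $\Delta_1$
and $\Delta_1^*$ have corank at most $4q$. A point of $\p n$ lies on at
most $q$ of the $\Lambda_i$. Hence $\dim\ker\Delta_v\le9q$. This kernel
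depends only on the horizontal line through $v$. So the union
$\Sigma\subset\mathbb P(H)$ of the projectivized kernels is a
semialgebraic set with
\[
\dim_{\mathbb R}\Sigma\le 4q+2(9q-1)<2k .
\]
Consequently, almost every complex subspace $G\subset H$ of codimension
$k$ satisfies
\begin{equation}\label{general}
\mathbb P(G)\cap\Sigma=\emptyset,\qquad G+\C^N=H .
\end{equation}

We truncate $K$ by taking $\bigcap\ker u_s=G$ and
$\langle u'_1,\dots,u'_k\rangle=G^\perp$. The pairs $(G,G^\perp)$ are the
fixed points of an antiholomorphic involution of a product of two
Grassmannians. So almost every such pair lies in any given nonempty
Zariski open set. We can thus choose $G$ satisfying both \eqref{general}
and the conclusion of Proposition \ref{transfer}. The resulting
instanton bundle $E$ has rank $r$, and
\[
\Def(K_{u,u'})\sim(Z\times Z,(0,0)).
\]

\smallskip
\emph{Triviality on horizontal lines.} We must show that the map
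$G\to H/G^\perp$ induced by $\Delta_v$ is injective for every $v\ne0$.
Let $h\in G$ satisfy $\Delta_vh\in G^\perp$, and let $h''$ be the
component of $h$ in $\C^N$. The upper left part of \eqref{matrix} is
Hermitian, so
\[
0=\operatorname{Im}\langle\Delta_vh,h\rangle=\langle D_vh'',h''\rangle .
\]
As $D_v$ is positive semidefinite, $D_vh''=0$. Thus $\Delta_vh$ is
orthogonal both to $\C^N$ and to $G$. The second condition in
\eqref{general} gives $\Delta_vh=0$, and the first then gives $h=0$.

Hence $E$, with any framing, is a point of $\caln_q(r,c)$. By
Remark \ref{slice}, it has the required deformation functor.
\end{proof}

\begin{corollary}
For $q\ge2$ and even $r\ge22q$, the moduli space of framed autodual
NHYM-bundles of rank $r$ on $\hh\p q$ has nonempty open subsets which are
nowhere reduced. The order of nilpotence on these subsets is unbounded.
\end{corollary}

\begin{proof}
Take $Z_0=\operatorname{Spec}\Q[t]/(t^j)$, $j\ge2$, in Theorem \ref{nhym}.
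\end{proof}

\subsection{The remaining cases}\label{limits}

The assumption $d\ge2$ is essential to the proof. General lines in $\p3$
are disjoint, so the groups \eqref{ext2} between their blocks vanish, and
Lemma \ref{exact} fails. Our theorems therefore do not decide the
conjecture on rank two instanton bundles on $\p3$ discussed in
\cite{JV1}.

Nor do they cover unitary instantons. The upper left part of
\eqref{matrix} is indefinite, and the imaginary weights which remove the
horizontal jumping lines take us outside the Hermitian setting.

Finally, we do not claim that the bounds on the rank are optimal. In
particular, the argument does not reach instanton bundles of rank $2q$ on
$\p{2q+1}$.

\end{document}
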